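\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\rel}{\mathbb{Z}}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\val}{\mathrm{val}}

\title{Qualitative Analysis of VASS-Induced MDPs\\ by a Minimum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
We consider Markov decision processes induced by vector addition systems with
states in which the counters belong to the controller. Abdulla, Ciobanu, Mayr,
Sangnier and Sproston proved that sure, almost-sure and limit-sure
reachability, and sure and almost-sure repeated reachability, are decidable for
this model. We give a short, self-contained proof of all five results. It rests
on one observation about the Karp-Miller tree: after a suitable vector is added
to all labels, acceleration has no effect at the nodes where the value is
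smallest. In particular, limit-sure reachability is decided by solving that
tree as a finite Markov decision process.
\end{abstract}

\section{Introduction}

In a Markov decision process (MDP) \cite{Put94}, a controller (Player~1) and a
random environment (Player~P) move through a graph. The controller may want to
visit a target once (reachability) or infinitely often (repeated reachability).
Qualitative analysis asks whether she can do so on all plays (surely), with
probability~1 (almost-surely), or with probability arbitrarily close to~1
(limit-surely).

Abdulla, Ciobanu, Mayr, Sangnier and Sproston \cite{ACMSS16} studied these
questions for the infinite MDPs induced by vector addition systems with states
(VASS). They are undecidable in general. The main result of \cite{ACMSS16}
concerns 1-VASS-MDPs, where the environment leaves the counters unchanged:
\emph{sure, almost-sure and limit-sure reachability, and sure and almost-sure
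repeated reachability, are decidable for 1-VASS-MDPs.}

The proof in \cite{ACMSS16} has two separate parts. For limit-sure
reachability, an algorithm in the style of Karp and Miller \cite{KM69} removes
one counter per round by attaching projected copies of the system to a partial
unfolding. Its correctness is shown by assembling $\epsilon$-optimal strategies
that pump the removed counters. The other problems are expressed in a fragment
of the $\mu$-calculus and handed to the decision procedure for parity games on
single-sided VASS of \cite{AMSS13}. That procedure combines the Valk-Jantzen
construction, another Karp-Miller-like construction, and the decidability of
the unknown initial credit problem \cite{CRR12}. Energy parity games, which are
equivalent to these games, were later solved with optimal complexity by way of
perfect half space games \cite{CJLS17}.

\smallskip
{\bf\noindent Our contribution.}
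We prove the whole result from one construction and one lemma. The construction
is the Karp-Miller tree of the underlying VASS, built once and without regard
to the players or the objective. The lemma (Lemma~\ref{lem:min}) adds to all
labels a maximal vector that does not increase the minimum of the value
function. By maximality, an acceleration at a minimizing node then changes
nothing. Two exact characterizations follow.
\begin{itemize}
\item A target is reached limit-surely iff it is reached with probability~1 in
the tree, read as a finite MDP.
\item A parity game is won with the given counter values iff it is won on the
tree with some counter values.
\end{itemize}
The proof needs no induction on the dimension, no pumping strategies or
$\epsilon$-estimates, no $\mu$-calculus and no Valk-Jantzen construction. It
uses no result of \cite{ACMSS16,AMSS13,CRR12}. It also yields the remaining
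decidability results of \cite{ACMSS16}, for deadlock-free systems whose
counters belong to the environment. We do not revisit the undecidability
results, whose proofs are already short.

Several ingredients come from earlier work. The use of acceleration for these
problems is due to \cite{AMSS13,ACMSS16}, and winning sets are extended to
unbounded counter values in \cite{BJK10,AMSS13}. Propagating a minimum through
averages is the classical minimum principle for harmonic functions.
Lemmas~\ref{lem:credit} and~\ref{lem:gadget} are known arguments, credited
where they appear and proved here for completeness. What we believe to be new
is Lemma~\ref{lem:min} and its use for the two characterizations.

\smallskip
{\bf\noindent Outline.}
Section~\ref{sec:models} fixes the model. Section~\ref{sec:km} presents the
tree, the minimum principle and its application to parity games.
Sections~\ref{sec:p} and~\ref{sec:one} derive the decidability results, and
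Section~\ref{sec:conclusion} summarizes them. All lemmas are proved in the
appendix. Limit-sure reachability needs only Lemmas~\ref{lem:tree},
\ref{lem:min} and~\ref{lem:limit}.

\section{Models and verification problems}\label{sec:models}

Let $\nat_\omega=\nat\cup\{\omega\}$, where $\omega$ exceeds every integer and
any sum involving $\omega$ equals $\omega$. Vectors are added and compared
componentwise. For $\delta\in\nat^d$, the vector $\omega\delta$ has entry
$\omega$ where $\delta$ is positive and $0$ elsewhere. By Dickson's Lemma,
every infinite sequence $v_0,v_1,\ldots$ in $\nat^d$ has indices $i<j$ with
$v_i\le v_j$. Hence every subset of $\nat^d$ has finitely many minimal
elements.

\subsection{VASS-MDPs}

\begin{definition}[VASS-MDP]
A VASS-MDP of dimension $d$ is a tuple $S=\tuple{Q,Q_1,Q_P,T,\tau}$. Here
$Q=Q_1\uplus Q_P$ is a finite set of control states, owned by Player~1 and
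Player~P respectively, $T\subseteq Q\times\rel^d\times Q$ is a finite set of
transitions, and $\tau$ gives each transition a positive integer weight. It is
a \emph{1-VASS-MDP} if all transitions leaving $Q_P$ carry the zero vector, and
a \emph{P-VASS-MDP} if all transitions leaving $Q_1$ do.
\end{definition}

The set of \emph{configurations} is $C=Q\times\nat^d$, and the set of
\emph{$\omega$-configurations} is $C_\omega=Q\times\nat_\omega^d$. We write
$\tuple{q,v}+x$ for $\tuple{q,v+x}$, and $\tuple{q,v}\le\tuple{q',v'}$ if
$q=q'$ and $v\le v'$. A transition $t=\tuple{q,z,q'}$ is \emph{enabled} at
$c=\tuple{q,v}\in C_\omega$ if $v+z\ge0$. It then leads to
$t(c)=\tuple{q',v+z}$. A configuration without enabled transitions is a
\emph{deadlock}. Deadlocks are allowed. Control states with no outgoing
transition at all are taken to belong to Player~1, which is no restriction.

A \emph{play} is a sequence of configurations linked by enabled transitions. It
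is \emph{maximal} if it is infinite or ends in a deadlock. A \emph{strategy}
selects an enabled transition after each finite play that ends in a
non-deadlock configuration of Player~1. Player~P selects among the enabled
transitions with probabilities proportional to their weights.

\subsection{Verification problems for VASS-MDPs}

An instance consists of $S$, an initial configuration $c_0=\tuple{q_0,v_0}$ and
a set $F\subseteq Q$ of targets. A maximal play satisfies \emph{reachability}
if it visits $F$, and \emph{repeated reachability} if it visits $F$ infinitely
often. The \emph{sure} problem asks for a strategy under which all maximal
plays from $c_0$ satisfy the objective. The \emph{almost-sure} problem asks for
a strategy that satisfies it with probability~1. The \emph{limit-sure} problem
asks whether the supremum of this probability over all strategies is~1.

Reachability reduces to repeated reachability: replace the transitions leaving
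each target by a self-loop with the zero vector. This preserves both subclasses
and the absence of deadlocks.

Let $\val(c)$ be the supremum probability of reaching $F$ from $c$. We use two
textbook facts \cite{Put94,BK08}. First, $\val$ satisfies the optimality
equations. At a configuration that is neither a target nor a deadlock, it is
the maximum (for Player~1) or the weighted average (for Player~P) of its values
at the successors. Second, in a finite MDP these values are computable and are
attained by a strategy.

In a 1-VASS-MDP, the options of Player~P and their probabilities do not depend
on the counters. A strategy from $c$ can therefore be replayed from any
$c'\ge c$. So $\val$ is monotone, and all winning sets of Player~1 considered
below for this class are upward closed.

\section{The Karp-Miller tree of a 1-VASS-MDP}\label{sec:km}

Throughout this section, $S$ is a 1-VASS-MDP with initial configuration $c_0$.

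\subsection{Construction}

We build a tree whose nodes $u$ have labels $\lambda(u)\in C_\omega$, together
with some edges back to ancestors. The root $r$ has label $c_0$. Each node $u$
is treated as follows.
\begin{enumerate}
\item If $\lambda(u)=\lambda(a)+\delta$ for a proper ancestor $a$ and some
$\delta\in\nat^d$, fix one such pair, with $\delta$ zero at the
$\omega$-entries of $\lambda(a)$. Then $u$ gets a single outgoing edge, called
a \emph{jump}. It leads to $a$ if $\delta=0$, and to a new child otherwise. In
both cases the endpoint has label $\lambda(u)+\omega\delta$.
\item Otherwise $u$ is \emph{ordinary}. For each $t$ enabled at $\lambda(u)$,
it gets an edge, called a \emph{copy of $t$}, to a new child with label
$t(\lambda(u))$.
\end{enumerate}
We read the result as a 1-VASS-MDP $K$ whose control states are the nodes. A
copy of $t$ has the vector and weight of $t$, and a jump has the zero vector
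and weight~1. An ordinary node has the owner of the control state in its label,
and the other nodes belong to Player~1. A node is a target if the control state
in its label is one. Note that an ordinary node of Player~P has copies of all
transitions leaving its control state.

\begin{lemma}\label{lem:tree}
$K$ is finite, and every jump ends in an ordinary node. Up to inserting jumps,
$S$ from $c_0$ and $K$ from $\tuple{r,v_0}$ have the same plays, strategies and
probabilities.
\end{lemma}

\subsection{A minimum principle}

We extend every monotone function $f:C\to[0,1]$ to $C_\omega$ by
\[
f(c)=\sup\{f(b)\mid b\in C,\ b\le c\}.
\]
The extension is monotone. It is also \emph{continuous}, meaning that
$f(\sup_k c_k)=\lim_k f(c_k)$ for every increasing sequence $(c_k)$. Indeed,
each $b\in C$ below $\sup_k c_k$ is below some $c_k$.

The obstacle to transferring a win from the tree to $S$ is that a jump
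increases the label for free. The next lemma removes this obstacle where $f$ is
smallest. In both of its applications, $f$ describes what Player~1 achieves in
$S$, and $G$ is the set of nodes at which she wins in the tree.

\begin{lemma}\label{lem:min}
Let $f:C\to[0,1]$ be monotone and let $G$ be a set of nodes containing $r$.
There are a number $m\le f(c_0)$, a nonempty set $Z\subseteq G$ and a vector
$s\in\nat_\omega^d$ such that, with $\mu(u)=\lambda(u)+s$, the following hold.
\begin{enumerate}
\item[(a)] $f(\mu(u))=m$ for all $u\in Z$.
\item[(b)] For every edge $u\to u'$ with $u\in Z$, we have $\mu(u')=t(\mu(u))$
if it is a copy of $t$, and $\mu(u')=\mu(u)$ if it is a jump.
\item[(c)] For every edge $u\to u'$ with $u\in Z$ and $u'\in G\setminus Z$, we
have $f(\mu(u'))>m$.
\end{enumerate}
\end{lemma}

These objects occur only in proofs. No algorithm has to compute them.

\subsection{Parity games on single-sided VASS}

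Give each control state a priority in $\nat$ and regard Player~P as an
adversary. Player~1 wins a play if it is infinite and the largest priority
occurring infinitely often is even. She wins from a configuration if some
strategy wins all maximal plays from it. A control state $q$ is \emph{good} if
she wins from $\tuple{q,y}$ for some $y\in\nat^d$.

Deciding goodness is the unknown initial credit problem, solved in
\cite{CRR12}. The freedom to choose $y$ makes it easy, since Player~1 can
interleave two strategies by adding their credits. We follow the known
argument: remove the choices of the adversary one by one
\cite{BJK10,CDHR10,CRR12}, then find a nonnegative cycle by linear programming
\cite{KS88}.

\begin{lemma}\label{lem:credit}
It is decidable whether a control state is good.
\end{lemma}

Let each node of $K$ inherit the priority of the control state in its label.
Applied to the indicator function of the winning set, Lemma~\ref{lem:min} shows
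that extra credit is of no use at the root of $K$.

\begin{lemma}\label{lem:parity}
Player~1 wins from $c_0$ in $S$ iff $r$ is good in $K$.
\end{lemma}

Applying Lemma~\ref{lem:credit} to $K$, we obtain a result first proved in
\cite{AMSS13}.

\begin{theorem}\label{thm:parity}
It is decidable whether Player~1 wins a parity game on a 1-VASS-MDP from a
given configuration.
\end{theorem}

\section{Verification of P-VASS-MDPs}\label{sec:p}

In a deadlock-free P-VASS-MDP all maximal plays are infinite. Parity games with
finitely many priorities are determined, also on infinite graphs \cite{Zie98}.
So Player~1 surely visits $F$ infinitely often iff Player~P cannot force $F$ to
be visited only finitely often. The latter objective is a parity condition,
with priority~1 on $F$ and $0$ elsewhere, for the player who owns the counters.
Thus Theorem~\ref{thm:parity} applies once the players are exchanged.

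\begin{theorem}\label{thm:p}
For deadlock-free P-VASS-MDPs, sure reachability and sure repeated reachability
are decidable.
\end{theorem}

\section{Verification of 1-VASS-MDPs}\label{sec:one}

\subsection{Sure problems in 1-VASS-MDPs}

Sure repeated reachability is the case of Theorem~\ref{thm:parity} with
priority~2 on $F$ and priority~1 elsewhere.

\begin{theorem}\label{thm:sure}
For 1-VASS-MDPs, sure reachability and sure repeated reachability are
decidable.
\end{theorem}

\subsection{Almost-sure problems in 1-VASS-MDPs}

We use a gadget that Chatterjee and Doyen \cite{CD11} gave for one counter; see
\cite{CJH03} for finite games. At a random state, the adversary may either let
Player~1 choose the successor, or choose it himself and concede a visit to a
target. Formally, $\widehat S$ is obtained from $S$ by adding, for each
$q\in Q_P$, a state $q^1$ of Player~1 and a state $q^P$ of Player~P. Both
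receive the outgoing transitions of $q$. The state $q$ itself now has just two
transitions, to $q^1$ and $q^P$, with the zero vector. The target set of the
1-VASS-MDP $\widehat S$ is $F\cup\{q^P\mid q\in Q_P\}$.

The gadget is correct in every dimension because Dickson's Lemma bounds the
distance to the target within a winning set, as in \cite{ABM07,ACMSS16}.

\begin{lemma}\label{lem:gadget}
Repeated reachability holds almost-surely from $c_0$ in $S$ iff it holds surely
from $c_0$ in $\widehat S$.
\end{lemma}

Together with Theorem~\ref{thm:sure}, this gives the next result.

\begin{theorem}\label{thm:as}
For 1-VASS-MDPs, almost-sure reachability and almost-sure repeated reachability
are decidable.
\end{theorem}

\subsection{Limit-sure reachability in 1-VASS-MDPs}

Let $K_0$ be the finite MDP obtained from $K$ by erasing all vectors.

For an example, take one counter, states $p,q$ of Player~1, a random state $x$
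and a target $q_F$. The transitions are $\tuple{p,1,p}$, $\tuple{p,0,q}$,
$\tuple{q,-1,x}$, $\tuple{x,0,q}$ and $\tuple{x,0,q_F}$, all of weight~1. Then
$\val(\tuple{q,n})=1-2^{-n}$, so $\val(\tuple{p,0})=1$, but no strategy attains
this value. In $K_0$, Player~1 takes the loop at $p$ once, jumps to a node
labelled $\tuple{p,\omega}$, and then reaches $q_F$ with probability~1.

In general, we apply Lemma~\ref{lem:min} to $\val$. By the optimality
equations, the minimum spreads along winning paths of $K_0$. It therefore
reaches a target, where it equals~1.

\begin{lemma}\label{lem:limit}
$\val(c_0)=1$ iff $r$ has reachability value~1 in $K_0$.
\end{lemma}

Since $K_0$ is finite and computable, the last result follows.

\begin{theorem}\label{thm:limit}
For 1-VASS-MDPs, limit-sure reachability is decidable.
\end{theorem}

\section{Conclusion and Future Work}\label{sec:conclusion}

Table~\ref{tab:summary} lists the procedures, which cover every decidability
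result of \cite{ACMSS16}. They are simple rather than efficient, since the size
of Karp-Miller trees has no primitive recursive bound. For the games of
Theorem~\ref{thm:parity}, the method of \cite{CJLS17} is much faster.

Limit-sure repeated reachability for 1-VASS-MDPs was left open in
\cite{ACMSS16}, and we do not settle it. The case of one counter is solved in
\cite{MSTW17}. Lemma~\ref{lem:min} holds for every monotone function, so it may
also be useful for that problem.

\begin{table}[htb]
\centering
\begin{tabular}{l|l|l}
Model & Problem & Test\\ \hline\hline
df P-VASS-MDP & sure (repeated) reach. &
 root not good, players exchanged (Thm.~\ref{thm:p})\\ \hline
1-VASS-MDP & sure (repeated) reach. &
 root good (Thm.~\ref{thm:sure})\\ \hline
1-VASS-MDP & almost-sure (repeated) reach. &
 root good in the tree of $\widehat S$ (Thm.~\ref{thm:as})\\ \hline
1-VASS-MDP & limit-sure reach. &
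 root has value 1 in $K_0$ (Thm.~\ref{thm:limit})
\end{tabular}
\smallskip
\caption{Each problem is decided by one test on one Karp-Miller tree. Here df
means deadlock-free.}\label{tab:summary}
\end{table}

\begin{thebibliography}{99}

\bibitem{ABM07}
P.A. Abdulla, N. Ben Henda, R. Mayr.
Decisive Markov chains.
\emph{Logical Methods in Computer Science} 3(4), 2007.

\bibitem{ACMSS16}
P.A. Abdulla, R. Ciobanu, R. Mayr, A. Sangnier, J. Sproston.
Qualitative analysis of VASS-induced MDPs.
In \emph{FoSSaCS}, 2016. arXiv:1512.08824.

\bibitem{AMSS13}
P.A. Abdulla, R. Mayr, A. Sangnier, J. Sproston.
Solving parity games on integer vectors.
In \emph{CONCUR}, 2013. arXiv:1306.2806.

\bibitem{BK08}
C. Baier, J.-P. Katoen.
\emph{Principles of Model Checking}. MIT Press, 2008.

\bibitem{BJK10}
T. Br\'azdil, P. Jan\v{c}ar, A. Ku\v{c}era.
Reachability games on extended vector addition systems with states.
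In \emph{ICALP}, 2010. arXiv:1002.2557.

\bibitem{CD11}
K. Chatterjee, L. Doyen.
Energy and mean-payoff parity Markov decision processes.
In \emph{MFCS}, 2011. arXiv:1104.2909.

\bibitem{CDHR10}
K. Chatterjee, L. Doyen, T.A. Henzinger, J.-F. Raskin.
Generalized mean-payoff and energy games.
In \emph{FSTTCS}, 2010.

\bibitem{CJH03}
K. Chatterjee, M. Jurdzi\'nski, T.A. Henzinger.
Simple stochastic parity games.
In \emph{CSL}, 2003.

\bibitem{CRR12}
K. Chatterjee, M. Randour, J.-F. Raskin.
Strategy synthesis for multi-dimensional quantitative objectives.
In \emph{CONCUR}, 2012.

\bibitem{CJLS17}
T. Colcombet, M. Jurdzi\'nski, R. Lazi\'c, S. Schmitz.
Perfect half space games.
In \emph{LICS}, 2017. arXiv:1704.05626.

\bibitem{KM69}
R.M. Karp, R.E. Miller.
Parallel program schemata.
\emph{Journal of Computer and System Sciences} 3(2), 1969.

\bibitem{KS88}
S.R. Kosaraju, G.F. Sullivan.
Detecting cycles in dynamic graphs in polynomial time.
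In \emph{STOC}, 1988.

\bibitem{MSTW17}
R. Mayr, S. Schewe, P. Totzke, D. Wojtczak.
MDPs with energy-parity objectives.
In \emph{LICS}, 2017. arXiv:1701.02546.

\bibitem{Put94}
M.L. Puterman.
\emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}.
Wiley, 1994.

\bibitem{Zie98}
W. Zielonka.
Infinite games on finitely coloured graphs with applications to automata on
infinite trees.
\emph{Theoretical Computer Science} 200, 1998.

\end{thebibliography}

\appendix

\section{Proofs of Section~\ref{sec:km}}

\subsection{Proof of Lemma~\ref{lem:tree}}

\begin{proof}
Along a branch the set of $\omega$-entries never shrinks, and it grows at each
jump. On an infinite branch, all nodes from some point on would thus be
ordinary and have the same $\omega$-entries. By Dickson's Lemma, case~1 would
apply to one of them, a contradiction. The tree is finitely branching, so it is
finite by K\"onig's Lemma.

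A child created by a jump has more $\omega$-entries than its proper ancestors,
so it is ordinary. An ancestor reached by a jump has a proper descendant with
the same label, so it is ordinary too.

Let $\tuple{u,v}$ be reachable in $K$ from $\tuple{r,v_0}$, and let $q$ be the
control state of $\lambda(u)$. By induction on the play,
$\tuple{q,v}\le\lambda(u)$. So if $u$ is ordinary, the edges enabled at
$\tuple{u,v}$ are exactly the copies of the transitions enabled at
$\tuple{q,v}$. This gives the last claim. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:min}}

\begin{proof}
Let $U$ be the set of nodes that lie in $G$ together with all their ancestors.
For $s\in\nat_\omega^d$ put
\[
g(s)=\min_{u\in U}f(\lambda(u)+s),\qquad m=g(0).
\]
Since $r\in U$, we have $m\le f(c_0)$. Since $U$ is finite, $g$ is monotone and
continuous.

Choose $s$ \emph{maximal} with $g(s)=m$. To find it, start from $0$ and raise
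the coordinates one after another, each as far as this equation allows. If all
finite values are allowed, so is $\omega$, by continuity. A coordinate that has
stopped cannot be raised later, by monotonicity.

Let $Z=\{u\in U\mid f(\mu(u))=m\}$. This set is nonempty and satisfies (a). A
successor of $u\in Z$ is a child or an ancestor of $u$, so it lies in $U$ if it
lies in $G$. This gives (c). For copies of transitions, (b) is immediate.

It remains to consider a jump $u\to u'$ with $u\in Z$ and
$\lambda(u)=\lambda(a)+\delta$. The ancestor $a$ lies in $U$, so
\[
m\le g(s+\delta)\le f(\lambda(a)+\delta+s)=f(\mu(u))=m .
\]
Maximality gives $s+\delta=s$. Thus $s$ is $\omega$ wherever $\delta$ is
positive, and $\mu(u')=\lambda(u)+\omega\delta+s=\mu(u)$. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:credit}}

\begin{proof}
Suppose that some $q\in Q_P$ has at least two outgoing transitions. Split them
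into two nonempty sets, and let $S_i$ keep only the $i$-th set at $q$. We claim
that $q_0$ is good in $S$ iff it is good in both $S_1$ and $S_2$.

Restricting the adversary preserves a win. Conversely, let $\sigma_i$ win in
$S_i$ from $\tuple{q_0,y_i}$. If no play of $\sigma_2$ visits $q$, then
$\sigma_2$ wins in $S$. Otherwise some $\sigma'$ wins in $S_2$ from some
$\tuple{q,y'}$. Starting from $\tuple{q_0,y_1+y'}$ in $S$, Player~1 maintains a
play of $\sigma_1$ from $\tuple{q_0,y_1}$ and a play of $\sigma'$ from
$\tuple{q,y'}$. One of them, initially the first, is active, and the other
waits at $q$. When the adversary chooses a transition of $S_i$ at $q$, the
$i$-th play becomes the active one. Each move is appended to the active play,
and Player~1 follows the strategy of that play.

The counter vector is the sum of those of the two plays, so her moves are
enabled and the combined play is infinite. Each of the two plays is finite or
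winning, and a state recurs in the combined play iff it recurs in one of them.
Hence the largest recurring priority is even, which proves the claim.

By recursion we may assume that the adversary has no choices. Then $q_0$ is
good iff the control graph has a nonempty closed walk, reachable from $q_0$,
whose total effect is nonnegative and whose largest priority is even. Given
enough credit, such a walk can be reached and repeated forever. Conversely,
take a suffix of a winning play that contains only recurring states. Dickson's
Lemma, applied to the visits to a state of largest priority in it, yields such
a walk.

To test for the walk, enumerate the nonempty strongly connected sets
$E\subseteq T$ that are reachable from $q_0$ and have even largest priority.
For each, use linear programming to look for rationals $x_t\ge1$ ($t\in E$)
with equal inflow and outflow at every state and $\sum_{t\in E}x_tz_t\ge0$,
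where $z_t$ is the vector of $t$. A walk gives a solution by counting its
transitions. A solution, scaled to integers, gives a walk as an Euler tour.
\qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:parity}}

\begin{proof}
Let $W\subseteq C$ be the winning set in $S$. If $c_0\in W$, then $r$ is good
by Lemma~\ref{lem:tree}.

Suppose that $r$ is good and $c_0\notin W$. Apply Lemma~\ref{lem:min} with $f$
the indicator function of $W$ and $G$ the set of good nodes. Then $m=0$. Pick
$u\in Z$ and a strategy $\sigma$ that wins in $K$ from some $\tuple{u,y}$. Let
$B\in\nat$ bound all entries of the minimal elements of $W$. Obtain $b\in C$
from $\mu(u)$ by putting $B+y(i)$ in each position $i$ that holds $\omega$. By
(a), $b\notin W$. We reach a contradiction by winning from $b$.

Player~1 plays from $b$ in $S$ and runs $\sigma$ from $\tuple{u,y}$ in $K$
alongside. She copies her own moves from $K$ to $S$ and the adversary's moves
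from $S$ to $K$. Jumps are taken at once, in $K$ only. She continues until the
play in $K$ first leaves $Z$.

Let $u'$ be a node reached in this way, and let $e$ be the total effect of the
moves so far. Then $y+e\ge0$. By (b), the vector of $\mu(u')$ is that of
$\mu(u)$ plus $e$. So the current configuration $b'$ of $S$ agrees with
$\mu(u')$ in its control state and at all finite entries, and its other entries
are at least $B$. In particular, all copied moves are enabled in $S$.

If the play in $K$ stays in $Z$ forever, then the play in $S$ is infinite and
has the same recurring priorities, so it is winning. Otherwise let $u'$ be the
first node outside $Z$. It is good, because it is reached under a winning
strategy. By (c), some minimal element of $W$ lies below $\mu(u')$. Its entries
are at most $B$, so it also lies below $b'$. Thus $b'\in W$, and Player~1
switches to a winning strategy from $b'$. \qed
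\end{proof}

\section{Proofs of Section~\ref{sec:one}}

\subsection{Proof of Lemma~\ref{lem:gadget}}

\begin{proof}
Call an upward-closed set $R\subseteq C$ \emph{recurrent} if, in $S$,
\begin{enumerate}
\item[(i)] $R$ contains all successors of its configurations of Player~P, and
\item[(ii)] from each $c\in R$, some play $\pi_c$ of positive length stays in
$R$ and ends in $F$.
\end{enumerate}
We show that each side of the lemma holds iff $c_0$ lies in a recurrent set.

The almost-sure winning set of $S$ is recurrent. Indeed, each finite play of an
almost-surely winning strategy has positive probability, so it stays in that
set. This gives (i), and also (ii), as some such play of positive length ends
in $F$. The sure winning set of $\widehat S$, restricted to $C$, is recurrent
too, since plays of a winning strategy stay in the winning set. For (i), let
the adversary move through $q^P$. For (ii), let him always move through the
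states $q^1$, and erase these states from the play.

Conversely, let $R$ be recurrent and $c_0\in R$. Choose $\pi_c$ for the
finitely many minimal elements of $R$, and shift these plays upward for the
other elements. Then all $\pi_c$ have length at most some $N$. Player~1 plays
in rounds. In a round starting at $c$, she follows $\pi_c$ until it is
completed or Player~P deviates from it. By (i) and (ii), the next round again
starts in $R$.

In $S$, each round is completed with probability at least $\beta^N$ whatever
the past, where $\beta=1/\sum_{t\in T}\tau(t)$. So almost surely infinitely
many rounds are completed, and each of these visits $F$. In $\widehat S$, where
she also follows $\pi_c$ at the states $q^1$, every round visits a target: it
is either completed or broken off at a state $q^P$. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:limit}}

\begin{proof}
Erasing the vectors of $K$ only adds options for Player~1 and changes no
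probabilities. By Lemma~\ref{lem:tree}, the value of $r$ in $K_0$ is therefore
at least $\val(c_0)$. This proves one direction.

For the other, let $c\in C_\omega$ be a non-target and let $b_k\in C$ increase
to $c$. A transition $t$ enabled at $c$ is enabled at $b_k$ for large $k$, and
$t(b_k)$ increases to $t(c)$. So the optimality equations and continuity give
\begin{equation}\label{eq:opt}
\begin{array}{ll}
\val(c)\ge\val(t(c))\ \text{ for all enabled } t
 &\quad\text{if $c$ belongs to Player~1,}\\[2pt]
\val(c)=\sum_t p_t\,\val(t(c))
 &\quad\text{if $c$ belongs to Player~P,}
\end{array}
\end{equation}
where the $p_t>0$ are the probabilities of the transitions leaving the control
state of $c$.

Let $G$ be the set of nodes of value~1 in $K_0$, and suppose that $r\in G$.
Apply Lemma~\ref{lem:min} with $f=\val$. From any node of $Z$, an optimal
strategy of $K_0$ yields a path that ends at its first target. This path has
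positive probability, so it stays in $G$.

We show that it stays in $Z$. Let $u\to u'$ be an edge of the path with
$u\in Z$. By (c), it suffices to show that $\val(\mu(u'))\le m$. For a jump,
this follows from (a) and (b). At an ordinary node of Player~1, it follows from
(a), (b) and~\eqref{eq:opt}. At a node of Player~P, every successor $u''$ lies
in $G$, because $u$ does. So $\val(\mu(u''))\ge m$ by (a) and (c). By (b)
and~\eqref{eq:opt} these numbers have weighted average $m$, so they all equal
$m$.

Hence $Z$ contains a target $u$, and $1=\val(\mu(u))=m\le\val(c_0)$. \qed
\end{proof}

\end{document}
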